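\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}_N}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\lM}{\mathtt{M}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\bt}{\mathrm{b}}
\newcommand{\md}{\mathrm{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Fluctuations of discrete $\beta$-corners processes via summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

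\begin{abstract}
We give a short, self-contained proof of the theorem of Dimitrov and Knizel that linear statistics of the top two levels of a discrete $\beta$-corners process, together with their rescaled differences, converge in moments to an explicit Gaussian vector. The proof rests on an exact summation by parts formula for the characteristic polynomial of the lower level. This formula and its counterpart for the top level are fed into one elementary lemma, which gives both the moment bounds and Wick's recursion. The central limit theorem for the top level is proved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Section1}

\subsection{Preface}\label{Section1.1}

The eigenvalues of a Hermitian random matrix interlace with those of its principal corner. The two spectra are so close that the difference of their linear statistics fluctuates on a smaller scale than either statistic does. Central limit theorems for this difference are known for Wigner matrices \cite{ES, So} and for the $\beta$-Jacobi corners process \cite{GZ}. Dimitrov and Knizel \cite{DK} proved one for a general class of lattice models and found a covariance different from the random matrix one. Our purpose is to give a much shorter proof of their theorem.

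The model depends on a parameter $\theta>0$ (half of the usual $\beta$), integers $N\ge2$ and $M_N\ge1$, and a positive weight $w=w(\,\cdot\,;N)$ on $[0,M_N+(N-1)\theta]$. A configuration is a pair of rows $\ell=(\ell_1,\dots,\ell_N)$ and $m=(m_1,\dots,m_{N-1})$ with
\[
\ell_i=\lambda_i+(N-i)\theta,\qquad m_i=\kappa_i+(N-i)\theta,\qquad
M_N\ge\lambda_1\ge\kappa_1\ge\lambda_2\ge\dots\ge\kappa_{N-1}\ge\lambda_N\ge0,
\]
where all $\lambda_i,\kappa_i$ are integers. Its probability is
\begin{equation}\label{Measure}
\begin{split}
\PP(\ell,m)\propto{}&\prod_{1\le i<j\le N}(\ell_i-\ell_j)\prod_{1\le i<j\le N-1}(m_i-m_j)\prod_{i=1}^N w(\ell_i)\\
&\times\prod_{1\le i<j\le N}\frac{\Gamma(m_i-\ell_j)}{\Gamma(m_i-\ell_j+1-\theta)}
\prod_{1\le i\le j\le N-1}\frac{\Gamma(\ell_i-m_j+\theta)}{\Gamma(\ell_i-m_j+1)}.
\end{split}
\end{equation}
This is the two-level measure of \cite[Section 1.1]{DK} with $\tau\equiv1$, after cancellation of Gamma factors. The row $\ell$ is a discrete $\beta$-ensemble in the sense of Borodin, Gorin and Guionnet \cite{BGG}. The law of $m$ given $\ell$ comes from the branching rule for Jack polynomials \cite{OO,GS}.

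Gaussian fluctuations of the top row were established in \cite{BGG} using Nekrasov's equations and a bootstrap for cumulants. That method has since been developed much further in \cite{BoGG}. The proof in \cite{DK} adds two new loop equations involving both rows. It applies them to complex deformations of \eqref{Measure} and runs a second bootstrap on the resulting joint cumulants. The same authors extended their equations to many levels in \cite{DK2,DK3}.

The closest later work is that of Gorin and Huang \cite{GH}, who keep the upper row fixed and study a single transition. They convert interlacing transitions into Bernoulli ones by particle-hole duality and derive a dynamical loop equation. From it they obtain Gaussian fluctuations of one step, under technical conditions that are to be verified for each model. The fluctuations of a random top row are a separate matter in that approach. We follow \cite{GH} in freezing the top row when studying the lower one, but we use a different identity, which is already linear in the quantity of interest.

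\subsection{Main result}\label{Section1.2}

Throughout the paper $h=1/N$.

\head{Assumption 1.} We have $M_N/N\to\lM>0$. Put $J=[0,\lM+\theta]$ and $s_N=h(M_N+1+(N-1)\theta)$.

\head{Assumption 2.} We have $w(Nx)=e^{-NV_N(x)}$, and $\sup|V_N-V|\to0$ for some continuous function $V$ on $J$. The supremum is taken over $J\cap[0,s_N-h]$.

\medskip
The \emph{equilibrium measure} $\mu$ is the maximizer of
\[
I_V[\rho]=\theta\iint\log|s-t|\,\rho(s)\rho(t)\,ds\,dt-\int V(s)\rho(s)\,ds
\]
over probability densities $\rho\le\theta^{-1}$ on $J$. It exists by compactness (see Appendix \ref{AppA}). It is unique because $\iint\log|s-t|\,\nu(s)\nu(t)\,ds\,dt<0$ when $\nu\ne0$ is a difference of two such densities \cite[Lemma I.1.8]{ST}. We write $G(z)=\int\frac{\mu(s)\,ds}{z-s}$.

\head{Assumption 3.} There are holomorphic functions $\Phi_N^\pm$, $\Phi^\pm$ on an open set $\mathcal M\supset J$ such that $\Phi_N^\pm=\Phi^\pm+O(h)$ locally uniformly and
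\[
w(Nx)\,\Phi_N^-(x)=w(Nx-1)\,\Phi_N^+(x)\qquad\text{for }h\le x\le s_N-h.
\]

\head{Assumption 4.} For every $p$ we have
\[
\omega_N:=\PP(\lambda_N=0)\,|\Phi_N^-(0)|+\PP(\lambda_1=M_N)\,|\Phi_N^+(s_N)|=O(N^{-p}).
\]

\head{Assumption 5.} There are $\alpha<\beta$ in $J$ and a function $H$, holomorphic near $J$ and without zeros on $J$, such that
\[
\Phi^-e^{-\theta G}-\Phi^+e^{\theta G}=H\sigma,\qquad\text{where }\sigma(z)=\sqrt{(z-\alpha)(z-\beta)}.
\]
The root is holomorphic off $[\alpha,\beta]$ and $\sigma(z)\sim z$ at infinity.

\medskip
For a function $f$ we define
\[
\cL^\tp_f=\sum_{i=1}^N\bigl(f(h\ell_i)-\EE f(h\ell_i)\bigr),\quad
\cL^\bt_f=\sum_{i=1}^{N-1}\bigl(f(hm_i)-\EE f(hm_i)\bigr),\quad
\cL^\md_f=N^{1/2}\bigl(\cL^\tp_f-\cL^\bt_f\bigr).
\]

\begin{theorem}[{\cite[Theorem 1.1]{DK}}]\label{Main}
Let Assumptions 1--5 hold. Let $f_1,\dots,f_n$ be holomorphic on an open set $\mathcal M_1\supset J$ and real on $\mathcal M_1\cap\mathbb R$. Then all joint moments of $(\cL^\md_{f_k},\cL^\tp_{f_k},\cL^\bt_{f_k})_{k=1}^n$ converge to those of a centered Gaussian vector $(\xi^\md_k,\xi^\tp_k,\xi^\bt_k)_{k=1}^n$ with
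\begin{gather*}
\operatorname{Cov}(\xi^\tp_i,\xi^\md_j)=\operatorname{Cov}(\xi^\bt_i,\xi^\md_j)=0,\qquad
\operatorname{Cov}(\xi^\md_i,\xi^\md_j)=\cV^\md(f_i,f_j),\\
\operatorname{Cov}(\xi^\tp_i,\xi^\tp_j)=\operatorname{Cov}(\xi^\bt_i,\xi^\bt_j)=\operatorname{Cov}(\xi^\tp_i,\xi^\bt_j)=\cV^\tp(f_i,f_j).
\end{gather*}
Here $\cV^\star(f,g)=(2\pi\ii)^{-2}\int_{\Gamma_1}\int_{\Gamma_1}f(s)g(t)\,\mathcal C^\star(s,t)\,ds\,dt$ for $\star\in\{\tp,\md\}$, and
\begin{align*}
\mathcal C^\tp(s,t)&=-\frac{1}{2\theta(s-t)^2}\left(1-\frac{(s-\alpha)(t-\beta)+(t-\alpha)(s-\beta)}{2\sigma(s)\sigma(t)}\right),\\
\mathcal C^\md(s,t)&=-\frac1{2\pi\ii}\int_{\Gamma_2}\frac{dz}{(e^{\theta G(z)}-1)(z-s)^2(z-t)^2}.
\end{align*}
The contours are simple and positively oriented, $\Gamma_1$ surrounds $\Gamma_2$, $\Gamma_2$ surrounds $J$, and both lie with their interiors in $\mathcal M\cap\mathcal M_1$.
\end{theorem}

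\begin{remark}
Our assumptions follow from Assumptions 1--5 of \cite[Section 3]{DK}, where our $\Phi_N^\pm(z)$ is written $\Phi_N^\pm(Nz)$. That paper also asks for rates in Assumptions 1 and 2, a bound on $V'$, positivity of $\Phi^\pm$, and stretched exponential decay of $\omega_N$. We do not need these. The setting of \cite[Section 1.2]{DK}, where $V_N=V$ is analytic near $J$, corresponds to $\Phi_N^-=1$ and $\Phi_N^+(z)=e^{-N(V(z)-V(z-h))}$.
\end{remark}

\begin{remark}\label{NonZero}
We have $e^{\theta G}\ne1$ on $\CC\setminus J$. Indeed, $G$ is real and non-zero on $\mathbb R\setminus J$, while $\mu\le\theta^{-1}$ gives $0<|\operatorname{Im}\theta G|<\pi$ off the real axis. Also, the singularity of $\mathcal C^\tp$ at $s=t$ is removable, see \eqref{Kernel}. So the covariances do not depend on the choice of contours.
\end{remark}

\subsection{Methods}\label{Section1.3}

We use the coordinates $x_i=h\ell_i$, $y_i=hm_i$ and the polynomials
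\[
A(z)=\prod_{i=1}^N(z-x_i),\qquad B(z)=\prod_{i=1}^{N-1}(z-y_i).
\]
Let $T_i^\bt$ lower $y_i$ by $h$ if the result is a configuration, and do nothing otherwise. Put $\nabla_i^\bt\Psi=\Psi\circ T_i^\bt-\Psi$ and
\[
a_i^-=-\frac{A(y_i-\theta h)}{B'(y_i)},\qquad a_i^+=-\frac{A(y_i)}{B'(y_i)}.
\]
The following identity is the heart of the proof. It holds for every $\theta$, $N$ and $w$.

\begin{theorem}\label{Key}
The numbers $a_i^\pm$ are non-negative. For every $z\in\CC$ and every function $\Psi(x,y)$,
\begin{equation}\label{KeyEq}
\EE\Bigl[\bigl(\theta B(z)-A(z)+A(z-\theta h)\bigr)\Psi\Bigr]=\EE\Bigl[\sum_{i=1}^{N-1}a_i^-\,\frac{B(z)}{z-y_i}\,\nabla_i^\bt\Psi\Bigr].
\end{equation}
\end{theorem}

Behind \eqref{KeyEq} is a reversible Markov chain in which $x$ is frozen and $y_i$ jumps by $\pm h$ at rate $a_i^\pm$. The expression multiplying $\Psi$ on the left is an exact eigenfunction of this chain, so there is no loop equation to solve for the lower row. Taking for $\Psi$ a power of the eigenfunction bounds its moments, and taking a product of linear statistics gives Wick's recursion. The top row satisfies a similar identity, to which we apply the same two choices of $\Psi$. That identity has to be linearized, which we do by one absorption argument.

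Several ingredients are borrowed. Deriving Gaussian limits from a reversible chain is Stein's method of exchangeable pairs \cite{St}. It was applied to Jack measures in \cite{Fu} and to continuous ensembles in \cite{LLW,AHMP,GM}, and our way of bounding moments is that of Chatterjee \cite{Ch}. The ratio $B/A$ is the Stieltjes transform of Kerov's transition measure \cite{Ke}, which Sodin \cite{So} used to study fluctuations of interlacing sequences. The case of \eqref{KeyEq} in which $\Psi$ depends only on $x$ is the one-column case of the coherency relation \cite[(6.3)]{OO}. We are not aware of an earlier source for general $\Psi$. Our top-level identity with $\Psi=1$ is Nekrasov's equation from \cite{BGG}, and dividing by $H$ to invert its linearization is a standard step \cite{BoGu,BGG}. Appendix \ref{AppA} adapts the usual large deviation argument \cite{BeGu,Jo}.

The proof does not rely on any of these works. Beyond the uniqueness of $\mu$, it uses only Stirling's formula and basic complex and functional analysis. We do not reprove the two-level loop equations of \cite{DK}, since Theorem \ref{Main} turns out not to need them.

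\subsection{Structure of the paper}\label{Section1.4}

Section \ref{Section2} contains the two summation by parts formulas. Section \ref{Section3} collects a few estimates and the lemma that turns such formulas into statements about moments. In Section \ref{Section4} we approximate $\cL^\tp_f$ and $\cL^\md_f$ by variables to which this lemma applies. Theorem \ref{Main} is proved in Section \ref{Section5}, and the law of large numbers that we need is proved in Appendix \ref{AppA}.

\subsection{Notation}\label{Section1.5}

We write $\oint_\Gamma$ for $\frac1{2\pi\ii}\int_\Gamma$. In asymptotic statements $N$ is large, and constants $C$ may change from line to line. A bound $O(\cdot)$ is uniform over configurations. We write $F=O_*(\epsilon_N)$ if $F/\epsilon_N$ is bounded in $L^p(\PP)$ for every finite $p$, and $F=o_*(1)$ if $F\to0$ in every such $L^p$. These bounds can be multiplied, by H\"older's inequality.

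Unless a set is specified, estimates for functions of a complex variable are uniform on compact subsets of $\CC\setminus J$. For holomorphic functions, Cauchy's formula and Minkowski's inequality then give the same estimates for derivatives and for suprema over compact sets.

Fix $r>0$ so small that the closed $3r$-neighborhood of $J$ lies in $\mathcal M\cap\mathcal M_1$, and $H$ is holomorphic and non-zero there. Let $\cA=\{z:r\le\operatorname{dist}(z,J)\le2r\}$, and let $\|\cdot\|$ be the supremum norm on $\cA$. We take $\Gamma_1$ and $\Gamma_2$ to be the outer and inner boundaries of $\cA$. Test functions $f,g$ are holomorphic on $\mathcal M_1$.

\section{Summation by parts}\label{Section2}

\subsection{Preliminary computations}\label{Section2.1}

We call $x$ a \emph{top row} if $M_N\ge\lambda_1\ge\dots\ge\lambda_N\ge0$. Given $x$, each $y_i$ ranges in steps of $h$ over its own interval
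\begin{equation}\label{Interlace}
x_{i+1}+\theta h\le y_i\le x_i,
\end{equation}
with both endpoints included. We set $\PP(x,y)=0$ if \eqref{Interlace} fails, and write $e_i$ for the coordinate vectors. Applying $\Gamma(t+1)=t\Gamma(t)$ to \eqref{Measure} gives
\begin{align}
\frac{\PP(x,y-he_i)}{\PP(x,y)}&=\frac{A(y_i-\theta h)}{A(y_i-h)}\prod_{j\ne i}\frac{y_i-h-y_j}{y_i-y_j},\label{RatioY}\\
\frac{\PP(x-he_i,y)}{\PP(x,y)}&=\frac{w(\ell_i-1)}{w(\ell_i)}\cdot\frac{B(x_i)}{B(x_i-h+\theta h)}\prod_{j\ne i}\frac{x_i-h-x_j}{x_i-x_j},\label{RatioX}
\end{align}
whenever both pairs on the left are configurations.

\subsection{The lower level: proof of Theorem \ref{Key}}\label{Section2.2}

By \eqref{Interlace}, both $y_i$ and $y_i-\theta h$ lie in $[x_{i+1},x_i]$, where $(-1)^iA\ge0$. Since $(-1)^iB'(y_i)<0$, we get $a_i^\pm\ge0$. Moreover, $a_i^-=0$ when $y_i$ cannot be lowered and $a_i^+=0$ when it cannot be raised. Equation \eqref{RatioY} says that $\PP\,a_i^-$ at $(x,y)$ equals $\PP\,a_i^+$ at $(x,y-he_i)$. Hence for every function $F$
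\begin{equation}\label{BalanceY}
\EE[a_i^+F]=\EE[a_i^-\,F\circ T_i^\bt].
\end{equation}

The polynomial $\theta B(z)-A(z)+A(z-\theta h)$ has degree at most $N-2$, because $N\theta h=\theta$. Its value at $y_i$ is $(a_i^+-a_i^-)B'(y_i)$. By Lagrange interpolation,
\[
\theta B(z)-A(z)+A(z-\theta h)=\sum_{i=1}^{N-1}(a_i^+-a_i^-)\frac{B(z)}{z-y_i}.
\]
Multiply by $\Psi$, take expectations, and apply \eqref{BalanceY} to $F=\Psi\cdot B(z)/(z-y_i)$. Since the polynomial $B(z)/(z-y_i)$ does not involve $y_i$, the result is \eqref{KeyEq}.\qed

\subsection{The top level}\label{Section2.3}

Distinct particles of $x$ are at least $\theta h$ apart, so
\[
q_i^\pm(x):=\prod_{j\ne i}\frac{x_i-x_j\pm\theta h}{x_i-x_j}\ge0.
\]
Expanding in partial fractions and then comparing coefficients of $z^{-1}$ at infinity, we find
\begin{equation}\label{PF}
\frac{A(z\pm\theta h)}{A(z)}=1\pm\theta h\sum_{i=1}^N\frac{q_i^\pm}{z-x_i},\qquad\sum_{i=1}^Nq_i^\pm=N.
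\end{equation}

The marginal law of $x$ is usually computed with Jack polynomials. It also follows from Theorem \ref{Key}.

\begin{lemma}\label{Marginal}
If $x$ and $x'=x-he_i$ are top rows, then
\begin{equation}\label{BalanceX}
\PP(x)\,q_i^-(x)/w(\ell_i)=\PP(x')\,q_i^+(x')/w(\ell_i-1).
\end{equation}
Consequently,
\begin{equation}\label{BetaEns}
\PP(x)\propto\prod_{i<j}\frac{\Gamma(\ell_i-\ell_j+1)\Gamma(\ell_i-\ell_j+\theta)}{\Gamma(\ell_i-\ell_j)\Gamma(\ell_i-\ell_j+1-\theta)}\prod_{i=1}^Nw(\ell_i).
\end{equation}
\end{lemma}

\begin{proof}
For every lower row $y$ we have
\[
\frac{\PP(x,y)\,B(x_i)}{w(\ell_i)\prod_{j\ne i}(x_i-x_j)}=\frac{\PP(x',y)\,B(x_i'+\theta h)}{w(\ell_i-1)\prod_{j\ne i}(x_i'-x_j)}.
\]
If $y$ interlaces with both $x$ and $x'$, this is \eqref{RatioX}. If it interlaces only with $x$, then $y_i=x_i$, and if only with $x'$, then $y_{i-1}=x_i'+\theta h$. In these two cases both sides vanish.

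Taking $\Psi=\Psi(x)$ in \eqref{KeyEq} gives $\theta\,\EE[B(z)\mid x]=A(z)-A(z-\theta h)$. In particular,
\[
\EE[B(x_i)\mid x]=h\prod_{j\ne i}(x_i-x_j-\theta h),\qquad
\EE[B(x_i'+\theta h)\mid x']=h\prod_{j\ne i}(x_i'-x_j+\theta h).
\]
Summing the first display over $y$ therefore gives \eqref{BalanceX}, in which $q_i^-(x)$ and $q_i^+(x')$ are positive. The right side of \eqref{BetaEns} satisfies the same relation, by $\Gamma(t+1)=t\Gamma(t)$. Every top row can be lowered to $\lambda=0$ one step at a time, so \eqref{BetaEns} follows.
\end{proof}

Let $T_i^\tp$ lower $x_i$ by $h$ if the result is a top row, and do nothing otherwise. For functions of $x$, put $\nabla_i^\tp\Psi=\Psi\circ T_i^\tp-\Psi$. For a bounded function $\psi$ on $[0,s_N]$ define
\[
W_\psi=\sum_{i=1}^N(c_i^+-c_i^-),\qquad c_i^+=q_i^+\,\Phi_N^+(x_i+h)\,\psi(x_i+h),\qquad c_i^-=q_i^-\,\Phi_N^-(x_i)\,\psi(x_i).
\]

\begin{proposition}\label{TopParts}
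For every function $\Psi(x)$,
\[
\Bigl|\EE[W_\psi\Psi]-\EE\Bigl[\sum_{i=1}^Nc_i^-\,\nabla_i^\tp\Psi\Bigr]\Bigr|\le N\omega_N\sup|\psi|\sup|\Psi|.
\]
\end{proposition}

\begin{proof}
The difference equals $\sum_i\bigl(\EE[c_i^+\Psi]-\EE[c_i^-\,\Psi\circ T_i^\tp]\bigr)$. By \eqref{BalanceX} and Assumption 3, the rows in which $x_i$ can be raised contribute as much to the first expectation as the rows in which $x_i$ can be lowered contribute to the second. If a move is blocked by a neighboring particle, then the corresponding $q_i^\pm$ is zero. What remains is $\EE[c_1^+\Psi;\lambda_1=M_N]-\EE[c_N^-\Psi;\lambda_N=0]$, and we bound it using $q_i^\pm\le N$.
\end{proof}

\section{General estimates}\label{Section3}

\subsection{Properties of the system}\label{Section3.1}

Assumptions 1--5 are in force from now on. We set
\[
G_N(z)=h\sum_{i=1}^N\frac1{z-x_i},\qquad X=N(G_N-G),\qquad U=\frac BA.
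\]
For fixed real $a,b$, Taylor expansion of $\sum_i\log\frac{z-x_i+ah}{z-x_i+bh}$ gives
\begin{equation}\label{Expand}
\frac{A(z+ah)}{A(z+bh)}=e^{(a-b)G_N(z)}\Bigl(1+\frac{a^2-b^2}2\,h\,G_N'(z)\Bigr)+O(h^2).
\end{equation}
The intervals $[y_i,x_i]$ are disjoint, so $\sum_{i<N}\bigl|\log|z-y_i|-\log|z-x_i|\bigr|\le\int_0^{s_N}|z-t|^{-1}dt$. Therefore
\begin{equation}\label{UBound}
U=O(1)\qquad\text{and}\qquad1/U=O(1).
\end{equation}
The only a priori estimate that we need is the following one, proved in Appendix \ref{AppA}.

\begin{proposition}\label{LLN}
For every compact $K\subset\CC\setminus J$, every $\epsilon>0$ and every $p$,
\[
\PP\bigl(\sup\nolimits_K|G_N-G|>\epsilon\bigr)=O(N^{-p}).
\]
\end{proposition}

\subsection{From summation by parts to moments}\label{Section3.2}

The next lemma is used in two settings. In the first, random variables are functions of $x$, and $\nabla_i=\nabla_i^\tp$, $\delta=h$. In the second, they are functions of $(x,y)$, and $\nabla_i=\nabla_i^\bt$, $\delta=h^{1/2}$. We call a complex random variable $F$ \emph{regular} if $|F|\le N^C$ and $|\nabla_iF|\le C\delta$ for all $i$.

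\begin{lemma}\label{Wick}
Let $W$ be regular. Suppose there are random variables $c_i$ with $\sum_i|c_i|\le C/\delta$ such that, for every $p$ and uniformly in $\Psi$,
\begin{equation}\label{Parts}
\EE[W\Psi]=\EE\Bigl[\sum_ic_i\nabla_i\Psi\Bigr]+O(N^{-p})\sup|\Psi|.
\end{equation}
\begin{enumerate}
\item Then $W=O_*(1)$, with bounds that depend only on the constants in the hypotheses.
\item Let $k\ge0$ and let $F_1,\dots,F_k$ be regular and $O_*(1)$. If $\sum_ic_i\nabla_iF_j=v_j+o_*(1)$ for some constants $v_j$, then
\[
\EE[WF_1\cdots F_k]=\sum_{j=1}^kv_j\,\EE\Bigl[\prod_{l\ne j}F_l\Bigr]+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $\Psi=W^{n-1}\overline W^{\,n}$. Then $|\nabla_i\Psi|\le C_n\delta(1+|W|)^{2n-2}$, so \eqref{Parts} gives
\[
\EE|W|^{2n}\le C_n\,\EE(1+|W|)^{2n-2}.
\]
The claim follows by induction on $n\ge1$. For (2), take $\Psi=F_1\cdots F_k$. Expanding $\prod_j(F_j+\nabla_iF_j)$ shows that
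\[
\nabla_i\Psi=\sum_{j=1}^k\nabla_iF_j\prod_{l\ne j}F_l+O\Bigl(\delta^2\prod_{j=1}^k(1+|F_j|)\Bigr).
\]
We insert this into \eqref{Parts}. The remainder contributes $O(\delta)$, and the main term gives the stated formula.
\end{proof}

\section{Application of summation by parts}\label{Section4}

\subsection{The top level}\label{Section4.1}

Let $W(v)$ denote $W_\psi$ for $\psi(z)=\frac1{H(z)(v-z)}$. It is holomorphic in $v\notin[0,s_N]$. We also put $R=\Phi^-e^{-\theta G}+\Phi^+e^{\theta G}$.

\begin{proposition}\label{Top}
The variables $W(v)$ are regular for $\nabla^\tp$, locally uniformly in $v\in\CC\setminus J$. The function $R$ continues holomorphically across $J$. Moreover, $X=O_*(1)$ and
\begin{equation}\label{TopApprox}
\cL^\tp_f=-\oint_{\Gamma_1}\frac{f(s)W(s)}{\sigma(s)}\,ds+o_*(1)=O_*(1).
\end{equation}
\end{proposition}

\begin{proof}
We proceed in three steps.

\head{Step 1.} We first bound $W$. By \eqref{PF} and the residue theorem,
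\begin{equation}\label{WContour}
W(v)=\frac N\theta\oint\frac{Z(z)\,dz}{H(z)(v-z)},\qquad
Z(z)=\Phi_N^-(z)\frac{A(z-\theta h)}{A(z)}+\Phi_N^+(z)\frac{A(z-h+\theta h)}{A(z-h)},
\end{equation}
where the contour is close to $J$ and separates it from $v$. The two ratios in $Z$ are bounded, and lowering one particle multiplies each of them by $1+O(h^2)$. Thus $W(v)=O(N)$ and $\nabla_i^\tp W(v)=O(h)$, so $W(v)$ is regular. Proposition \ref{TopParts} and Assumption 4 give \eqref{Parts} with $c_i=c_i^-$, and $\sum_i|c_i^-|=O(N)$ by \eqref{PF}. Lemma \ref{Wick}(1) now shows that $\|W\|=O_*(1)$. Taking $\Psi=1$ shows that $\|\EE W\|\to0$.

\head{Step 2.} Next we linearize \eqref{WContour}. For $F$ holomorphic near $\cA$ and $v$ in the interior of $\cA$, let
\begin{equation}\label{Proj}
\cP F(v):=\oint_{\Gamma_2}\frac{F(z)\,dz}{v-z}=F(v)+\oint_{\Gamma_1}\frac{F(z)\,dz}{v-z}.
\end{equation}
Every point of $\cA$ is at distance at least $r/2$ from one of the two contours. Hence $\cP F$ extends continuously to $\cA$ and $\|\cP F\|\le C\|F\|$. Since $X=O(z^{-2})$ at infinity, $\sigma X$ is holomorphic on and outside $\Gamma_2$ and vanishes at infinity. So $\cP[\sigma X]=\sigma X$.

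By \eqref{Expand} we have $Z=\zeta_N[G_N]+O(h^2)$ on $\cA$, where
\[
\zeta_N[F]=\Phi_N^-e^{-\theta F}\Bigl(1+\frac{\theta^2}2hF'\Bigr)+\Phi_N^+e^{\theta F}\Bigl(1+\frac{\theta^2-2\theta}2hF'\Bigr).
\]
We expand the exponentials around $G$ and use Assumptions 3 and 5. This gives
\begin{equation}\label{Linearize}
N\bigl(Z-\zeta_N[G]\bigr)=-\theta H\sigma X+\cE,\qquad\|\cE\|\le C\eta\,(1+\|X\|),
\end{equation}
where $\eta=h+\|G_N-G\|+\|G_N'-G'\|$. The variable $\eta$ is bounded. By Proposition \ref{LLN} and Cauchy's formula, $\PP(\eta>\epsilon)=O(N^{-p})$ for all $\epsilon>0$ and $p$. In particular, $\eta=o_*(1)$. Dividing \eqref{Linearize} by $\theta H$ and applying $\cP$, we obtain on $\cA$
\begin{equation}\label{Master}
\sigma X=d_N-W+\theta^{-1}\cP[\cE/H],\qquad d_N:=\frac N\theta\,\cP\bigl[\zeta_N[G]/H\bigr].
\end{equation}

The function $d_N$ is deterministic, and $d_N=\frac N\theta\cP[R/H]+O(1)$ by Assumption 3. After division by $N$, the other three terms in \eqref{Master} are $o_*(1)$. Therefore $\cP[R/H]=0$ and $\|d_N\|=O(1)$. The second expression in \eqref{Proj} now continues $R/H$, and hence $R$, to the interior of $\Gamma_1$.

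\head{Step 3.} Finally, we absorb the error. Since $|\sigma|$ is bounded below on $\cA$, equations \eqref{Linearize} and \eqref{Master} give
\[
\|X\|\le C_0\bigl(1+\|W\|+\eta\|X\|\bigr)
\]
for some constant $C_0$. Also, $\|X\|\le CN$ always. It follows that
\[
\|X\|\le2C_0(1+\|W\|)+CN\cdot\mathbf 1\{C_0\eta>1/2\}=O_*(1).
\]
By the maximum principle the same bound holds outside $\cA$ in the unbounded region. As $r$ can be taken arbitrarily small, $X=O_*(1)$ on every compact subset of $\CC\setminus J$.

Now \eqref{Linearize} gives $\|\cE\|=o_*(1)$. Subtracting from \eqref{Master} its expectation, we get $X-\EE X=-W/\sigma+o_*(1)$ uniformly on $\cA$. Since $\cL^\tp_f=\oint_{\Gamma_1}f\,(X-\EE X)\,ds$, this proves \eqref{TopApprox}.
\end{proof}

\subsection{The difference of the two levels}\label{Section4.2}

Define
\[
u_N(z)=\frac1\theta\Bigl(1-\frac{A(z-\theta h)}{A(z)}\Bigr),\qquad u=\frac{1-e^{-\theta G}}\theta,\qquad S=N^{1/2}(U-u_N).
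\]
The function $u$ has no zeros, by Remark \ref{NonZero}. Both $A(z)$ and $u_N(z)$ depend only on $x$. Replacing $\Psi$ by $N^{1/2}\Psi/(\theta A(z))$ in \eqref{KeyEq} therefore gives
\begin{equation}\label{SParts}
\EE[S(z)\Psi]=\EE\Bigl[\sum_{i=1}^{N-1}\frac{N^{1/2}}\theta\,a_i^-\,\frac{U(z)}{z-y_i}\,\nabla_i^\bt\Psi\Bigr].
\end{equation}
For $\varphi$ holomorphic on and inside $\Gamma_2$, the residue theorem gives
\begin{equation}\label{SumA}
\sum_{i=1}^{N-1}a_i^-\varphi(y_i)=-\oint_{\Gamma_2}\frac{A(z-\theta h)}{A(z)}\cdot\frac{\varphi(z)}{U(z)}\,dz.
\end{equation}
Taking $\varphi=1$ and using \eqref{Expand}, \eqref{UBound} and $a_i^-\ge0$, we see that $\sum_i|a_i^-|=O(1)$.

\begin{proposition}\label{Bottom}
The variables $S(z)$ are regular for $\nabla^\bt$, locally uniformly in $z\in\CC\setminus J$. Moreover, $U-u=O_*(h^{1/2})$ and
\begin{equation}\label{BottomApprox}
\cL^\md_f=\oint_{\Gamma_1}\frac{f'(s)S(s)}{u(s)}\,ds+o_*(1)=O_*(1).
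\end{equation}
\end{proposition}

\begin{proof}
The increment $\nabla_i^\bt S(z)$ is either $0$ or $h^{1/2}U(z)/(z-y_i)$, so $S(z)$ is regular by \eqref{UBound}. The absolute values of the coefficients in \eqref{SParts} add up to $O(N^{1/2})$. Hence $S=O_*(1)$ by Lemma \ref{Wick}(1). By \eqref{Expand} and Proposition \ref{Top} we have $u_N=u+O_*(h)$. Thus
\[
\varepsilon:=\frac Uu-1=h^{1/2}\,\frac Su+O_*(h)=O_*(h^{1/2}).
\]
Using \eqref{UBound} once more, we get
\[
\frac{U'}U-\frac{u'}u=\varepsilon'-\frac uU\,\varepsilon\varepsilon'=\varepsilon'+O_*(h).
\]
The residue theorem and an integration by parts now give
\[
\sum_{i=1}^Nf(x_i)-\sum_{i=1}^{N-1}f(y_i)=-\oint_{\Gamma_1}f\,\frac{U'}U\,ds
=-\oint_{\Gamma_1}f\,\frac{u'}u\,ds+h^{1/2}\oint_{\Gamma_1}\frac{f'S}u\,ds+O_*(h).
\]
The first term on the right is deterministic, and $\EE S=0$ by \eqref{SParts}. Centering and multiplying by $N^{1/2}$, we obtain \eqref{BottomApprox}.
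\end{proof}

\section{Central limit theorem}\label{Section5}

\subsection{Wick's recursion}\label{Section5.1}

\begin{proposition}\label{Recursion}
Let $k\ge0$ and let $F_j=\cL^{\star_j}_{g_j}$ with $\star_j\in\{\tp,\md\}$ for $j=1,\dots,k$. Suppose that either $\star=\md$, or $\star=\star_1=\dots=\star_k=\tp$. Then
\[
\EE[\cL^\star_fF_1\cdots F_k]=\sum_{j:\,\star_j=\star}\cV^\star(f,g_j)\,\EE\Bigl[\prod_{l\ne j}F_l\Bigr]+o(1).
\]
\end{proposition}

\begin{proof}
All factors are $O_*(1)$ by Propositions \ref{Top} and \ref{Bottom}. So we may replace $\cL^\star_f$ by the integral in \eqref{TopApprox} or \eqref{BottomApprox}. This integral is regular and satisfies \eqref{Parts}, because both properties survive integration over $\Gamma_1$. In view of Lemma \ref{Wick}(2), it remains to check that the $F_j$ are regular and to compute the constants $v_j$.

\head{Step 1.} Suppose that $\star=\md$. By \eqref{SParts}, the coefficients of the integral in \eqref{BottomApprox} are
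\[
c_i=\frac{N^{1/2}}\theta\,a_i^-\oint_{\Gamma_1}\frac{U(s)}{u(s)}\,\frac{f'(s)\,ds}{s-y_i}
=\frac{N^{1/2}}\theta\,a_i^-\bigl(f'(y_i)+O(\|U-u\|)\bigr).
\]
We have $\nabla_i^\bt\cL^\tp_g=0$, so $v_j=0$ when $\star_j=\tp$. Also, $\nabla_i^\bt\cL^\md_g=h^{1/2}(g'(y_i)+O(h))$, unless the move is blocked, in which case the increment and $c_i$ both vanish. Thus the $F_j$ are regular. By \eqref{SumA}, \eqref{Expand} and Propositions \ref{LLN} and \ref{Bottom},
\[
\sum_ic_i\nabla_i^\bt\cL^\md_g=\frac1\theta\sum_ia_i^-f'(y_i)g'(y_i)+o_*(1)
=-\oint_{\Gamma_2}\frac{e^{-\theta G}}{\theta u}\,f'g'\,dz+o_*(1).
\]
Here $e^{-\theta G}/(\theta u)=1/(e^{\theta G}-1)$. Cauchy's formula for $f'$ and $g'$ identifies the last expression with $\cV^\md(f,g)+o_*(1)$.

\head{Step 2.} Suppose that all factors are of type $\tp$. The integral in \eqref{TopApprox}, taken with its minus sign, is $W_\psi$ for
\[
\psi(z)=-\frac1{H(z)}\oint_{\Gamma_1}\frac{f(s)\,ds}{\sigma(s)(s-z)}.
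\]
This function is holomorphic inside $\Gamma_1$, and the coefficients are $c_i=q_i^-\Phi_N^-(x_i)\psi(x_i)$. We have $\nabla_i^\tp\cL^\tp_g=-h(g'(x_i)+O(h))$, unless the move is blocked, in which case the increment is zero. So the $F_j$ are regular. For a blocked move, either $c_i=0$, or $i=N$ and $\lambda_N=0$. The latter case produces an error of at most $C|\Phi_N^-(0)|\,\mathbf 1\{\lambda_N=0\}$, which is $o_*(1)$ by Assumptions 3 and 4. By \eqref{PF}, \eqref{Expand} and Proposition \ref{LLN},
\[
\sum_ic_i\nabla_i^\tp\cL^\tp_g=-h\sum_iq_i^-\Phi_N^-(x_i)\psi(x_i)g'(x_i)+o_*(1)
=\frac1\theta\oint_{\Gamma_2}\Phi^-e^{-\theta G}\psi g'\,dz+o_*(1).
\]
We have $\Phi^-e^{-\theta G}=(R+H\sigma)/2$, and the term with $R$ integrates to zero by Proposition \ref{Top}. Inserting the definition of $\psi$ and $g'(z)=\oint_{\Gamma_1}g(t)(t-z)^{-2}dt$, we find that the limit is the integral of $f(s)g(t)$ over $\Gamma_1\times\Gamma_1$ against the kernel
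\begin{equation}\label{Kernel}
-\frac1{2\theta\sigma(s)}\oint_{\Gamma_2}\frac{\sigma(z)\,dz}{(s-z)(t-z)^2}
=-\frac{\sigma(s)-\sigma(t)-(s-t)\sigma'(t)}{2\theta\sigma(s)(s-t)^2}.
\end{equation}
To obtain \eqref{Kernel} we took minus the residues at $s$ and $t$; there is none at infinity. Since
\[
2\sigma(t)\bigl(\sigma(t)+(s-t)\sigma'(t)\bigr)=(s-\alpha)(t-\beta)+(t-\alpha)(s-\beta),
\]
the kernel equals $\mathcal C^\tp(s,t)$. Hence $v_j=\cV^\tp(f,g_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}\label{Section5.2}

By Proposition \ref{Bottom} we have $\cL^\bt_f=\cL^\tp_f-h^{1/2}\cL^\md_f=\cL^\tp_f+o_*(1)$. It therefore suffices to treat monomials in the variables $\cL^\tp_{f_k}$ and $\cL^\md_{f_k}$, and to set $\xi^\bt_k=\xi^\tp_k$.

Given such a monomial, we apply Proposition \ref{Recursion} to a factor of type $\md$ if there is one, and to any factor otherwise. In degree two this shows that the covariances converge to those in the theorem. The limiting matrix is then real, symmetric and positive semidefinite, so it defines a centered Gaussian vector. The moments of this vector satisfy the recursion of Proposition \ref{Recursion} with no error term, by Gaussian integration by parts. Induction on the degree shows that all joint moments converge to them.\qed

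\begin{remark}
Proposition \ref{Recursion} does not require real test functions, so it applies to $f(t)=(z-t)^{-1}$ with $z\notin J$. The resulting moments are holomorphic in the points $z$ and locally bounded, by the estimates in Section \ref{Section4}. By Vitali's theorem they converge locally uniformly. This gives the formulation in terms of Stieltjes transforms in \cite[Theorem 5.1]{DK}.
\end{remark}

\appendix

\section{Law of large numbers}\label{AppA}

In this appendix we prove Proposition \ref{LLN}, using only Assumptions 1 and 2 and formula \eqref{BetaEns}.

Extend $V$ continuously to $J'=[0,\lM+\theta+1]$, and let $\mathcal K$ be the set of probability densities on $J'$ that are bounded by $\theta^{-1}$. On $\mathcal K$, weak convergence of measures coincides with weak convergence in $L^2(J')$, and $\mathcal K$ is compact. The functional $I_V$ is continuous on $\mathcal K$, because $\log|s-t|$ is the kernel of a Hilbert--Schmidt operator. In particular, $I_V$ attains its maximum on the closed subset of densities supported in $J$.

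\head{Step 1.} We express $\PP(x)$ through $I_V$. To a top row $x$ we attach the density
\[
\rho_x=\theta^{-1}\sum_{i=1}^N\mathbf 1_{[x_i,\,x_i+\theta h)}\in\mathcal K.
\]
Let $k=k(x)$ be the number of particles to the right of $J$. If $k\ge1$, then $M_N\ge\lambda_k>N\lM+k\theta$. So $k=o(N)$, uniformly in $x$. We claim that, for a constant $C_N$ and uniformly in $x$,
\begin{equation}\label{Energy}
\log\PP(x)=C_N+N^2I_V[\rho_x]+\sum_{i\le k}\log w(\ell_i)+o(N^2).
\end{equation}
For $i<j$ we have $\ell_i-\ell_j\ge(j-i)\theta$. By Stirling's formula, the logarithm of the $(i,j)$ factor in \eqref{BetaEns} is $2\theta\log(\ell_i-\ell_j)+O(\frac1{j-i})$. The average of $\log|s-t|$ over $[x_i,x_i+\theta h)\times[x_j,x_j+\theta h)$ is $\log(x_i-x_j)+O(\frac1{j-i})$ if $i<j$, and is $O(\log N)$ if $i=j$. These errors add up to $O(N\log N)$. Finally, $\sum_{i>k}\log w(\ell_i)=-N^2\int V\rho_x+o(N^2)$ by Assumption 2 and the uniform continuity of $V$. This proves \eqref{Energy}.

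\head{Step 2.} We construct a row to compare with $x$. Choose $\gamma_i\in J$ with $\mu([0,\gamma_i])=(N-i)h$. Since $\mu\le\theta^{-1}$, the numbers $N\gamma_i-(N-i)\theta$ are non-increasing in $i$ and lie in $[0,N\lM]$. Define $x^*$ by
\[
\lambda_i^*=\lambda_i\quad\text{for }i\le k,\qquad
\lambda_i^*=\min\bigl(M_N,\lfloor N\gamma_i-(N-i)\theta\rfloor\bigr)\quad\text{for }i>k.
\]
This is a top row, because $\lambda_k>N\lM$ when $k\ge1$. It has the same particles outside $J$ as $x$. For $i>k$ we have $|x_i^*-\gamma_i|\le h+|hM_N-\lM|$. Hence $\rho_{x^*}\to\mu$ along any sequence of rows $x$ with $N\to\infty$. Applying \eqref{Energy} to $x$ and $x^*$ and using $\PP(x^*)\le1$, we obtain, uniformly in $x$,
\begin{equation}\label{Compare}
\log\PP(x)\le N^2\bigl(I_V[\rho_x]-I_V[\mu]+o(1)\bigr).
\end{equation}

\head{Step 3.} Suppose that Proposition \ref{LLN} fails for some $K$, $\epsilon$ and $p$. There are at most $2^{M_N+N}$ top rows. So, along a subsequence of $N$, we can find rows $x$ with $\sup_K|G_N-G|>\epsilon$ and $\log\PP(x)\ge-CN$. Passing to a further subsequence, we may assume that $\rho_x\to\rho\in\mathcal K$. The limit is supported in $J$, and \eqref{Compare} gives $I_V[\rho]\ge I_V[\mu]$. By uniqueness, $\rho=\mu$. Then $h\sum_i\delta_{x_i}\to\mu$ weakly, and so $G_N\to G$ uniformly on $K$. This contradiction completes the proof.\qed

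\end{document}
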